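\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\we}{\wedge}
\newcommand{\pd}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\tw}{\tilde\omega_1}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of K\"ahler reduction for $G_2$ metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A metric with holonomy contained in $G_2$ is encoded in a 3-form $\varphi$ that
is closed and coclosed. If a nowhere zero vector field $V$ preserves $\varphi$,
the local orbit space $N$ carries an almost-K\"ahler structure, and the
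resulting equations in six dimensions underlie the constructions of
\cite{FHN,Li}. They simplify greatly when $N$ is K\"ahler. Apostolov and Salamon
\cite[Theorem~1]{AS} showed that $\varphi$ is then determined locally by a
holomorphic symplectic surface and a family of K\"ahler forms on it, subject to
a second-order evolution equation in the parameter $t=\|V\|^{-1}$. This note
gives a shorter proof of their theorem.

The original argument has two stages. The first computes the covariant
derivative of the $SU(3)$ structure of $N$, and uses Hitchin's theory of stable
3-forms \cite{Hit} to show that $t$ generates a Killing field $U$. The second
identifies the holomorphic and symplectic quotients of $N$ by $U$, writes the
curvature of the associated connection in terms of two unknown families of
forms, and determines these from the structure equations. Fowdar's extension to
$Spin(7)$ \cite{Fow} follows the same plan, starting from a decomposition of the
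intrinsic torsion. We know of no derivation that departs from this plan.

We proceed in the opposite order, obtaining holomorphic coordinates first and
the isometry only at the end. In \S1 we show that the curvature of the fibration
over $N$ is the real part of a $(2,0)$-form, which is then holomorphic for
reasons of type alone. This provides a holomorphic coordinate $w=x+is$ with
$U=\pd/\pd x$. In \S2 we take $t$ as a coordinate in place of $s$. The second
connection is now given by an explicit formula in $s$, so there is nothing to
solve for, and the evolution equation is the $t$-derivative of the closure of
the K\"ahler form (Theorem~\ref{main}). Covariant derivatives, torsion
components, stable forms and symplectic quotients are not used. Apart from the
standard pointwise form of $\varphi$, we need only the inverse function theorem,
the Poincar\'e lemma and the straightening of a holomorphic vector field.

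Several ingredients are borrowed. The notation, the type argument for the
$(3,0)$-form and the curvature identity in Proposition~\ref{hol} are from
\cite[\S1]{AS}, and are proved again here. The use of a momentum map as a
coordinate goes back at least to LeBrun and to Pedersen and Poon \cite{PP}, and
its exchange with a pluriharmonic coordinate is the partial Legendre transform
found in \cite{ACG,BG}. Our contribution is to apply the type argument a second
time, to the curvature, and to observe that this makes the change of coordinate
available before any isometry is known.

The normal form has $t$ as one of its coordinates, so it can only hold where
$dt\ne0$. The proof in \cite{AS} works at regular values of $t$, though the
statement there omits this condition. We prove the normal form at every point
where $dt\ne0$, and these points form a dense open set. The last section, which
is not needed for the proof, establishes the converse and gives an example in
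which $t$ does have critical points. The condition therefore cannot be removed.

\section{The holomorphic forms}

Let $(Y,\varphi)$ be a 7-manifold with a torsion-free $G_2$ structure, so that
$d\varphi=0$ and $d{*\varphi}=0$, and let $k$ be its metric. As in \cite{AS}, an
infinitesimal isometry means a vector field $V$ preserving $\varphi$, and hence
also $k$ and $*\varphi$. We work on an open set $\mathcal V$ where $V$ has no
zeros and its orbits form a connected manifold $N$. Forms on a quotient and
their pullbacks are denoted by the same symbol. Put
\[ t=\|V\|_k^{-1},\qquad \eta=t^2k(V,\cdot). \]
Then $\eta$ is invariant and $\eta(V)=1$, so $d\eta$ is a form on $N$.

The group $G_2$ is transitive on unit vectors \cite{Br}. At each point there is
therefore an orthonormal coframe with $e^7=t^{-1}\eta$ in which $\varphi$ and
$*\varphi$ take their standard forms
\begin{equation}\label{standard}
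\varphi=\om_0\we e^7+\Re\Theta,\qquad
*\varphi=\Im\Theta\we e^7+\tfrac12\om_0^2,
\end{equation}
where $\om_0=e^{12}+e^{34}+e^{56}$ and
$\Theta=(e^1+ie^2)\we(e^3+ie^4)\we(e^5+ie^6)$. Setting $\sigma=t^{-1}\om_0$ and
$\Psi=\Psi^++i\Psi^-=t^{-1}\Theta$, we have
\begin{equation}\label{split}
\varphi=\sigma\we\eta+t\Psi^+,\qquad
*\varphi=\Psi^-\we\eta+\tfrac12t^2\sigma^2.
\end{equation}
Thus $\sigma=\imath_V\varphi$, $\Psi^-=-\imath_V{*\varphi}$ and
$\Psi^+=t^{-1}(\varphi-\sigma\we\eta)$ are independent of the coframe and
descend to $N$. By Cartan's formula, $\sigma$ and $\Psi^-$ are closed. The
identities $\om_0\we\Theta=0$ and $\Re\Theta\we\Im\Theta=\frac23\om_0^3$ give
$\sigma\we\Psi=0$ and
\begin{equation}\label{volume}
\Psi^+\we\Psi^-=\tfrac23\,t\,\sigma^3.
\end{equation}

The almost-K\"ahler structure of $N$ consists of $\sigma$, the metric
$h=t^{-1}\sum_{j\le6}e^j\otimes e^j$, and the almost-complex structure $J$ with
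$\sigma=h(J\cdot,\cdot)$. Relative to $J$, the nowhere zero form $\Psi$ has type
$(3,0)$. From now on we assume that $J$ is integrable.

\begin{lemma}\label{type}
Let $\alpha$ be an $(m,0)$-form on a complex manifold, with $m\ge2$. If its real
part or its imaginary part is closed, then $\alpha$ is closed, and hence
holomorphic.
\end{lemma}

\begin{proof}
The hypothesis says that $d\alpha=\pm\ol{d\alpha}$. The left side has components
of types $(m+1,0)$ and $(m,1)$, and the right side of types $(0,m+1)$ and
$(1,m)$. These four types are distinct, so both sides vanish.
\end{proof}

Define a vector field $U$ and a $(2,0)$-form $\Om$ on $N$ by
\[ \imath_U\sigma=-dt,\qquad \Om=\om_2+i\om_3=\imath_U\Psi. \]

\begin{prop}\label{hol}
The forms $\Psi$ and $\Om$ are closed and holomorphic, and $d\eta=-\om_2$.
\end{prop}

\begin{proof}
Lemma~\ref{type} applies to $\Psi$, since $\Psi^-$ is closed. Contracting
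$\sigma\we\Psi^+=0$ with $U$ gives $dt\we\Psi^+=\sigma\we\om_2$. Hence
(\ref{split}) yields
\begin{equation}\label{dphi}
d\varphi=\sigma\we d\eta+dt\we\Psi^+=\sigma\we(d\eta+\om_2).
\end{equation}
Wedging with $\sigma$ is injective on 2-forms in six dimensions. (The
coefficients of $\om_0\we\beta$ are, up to sign, the pairwise sums of
$\beta_{12},\beta_{34},\beta_{56}$ and the twelve other coefficients of
$\beta$.) So $d\varphi=0$ implies $\om_2=-d\eta$. In particular $\om_2$ is
closed, and Lemma~\ref{type} applies to $\Om$.
\end{proof}

The zeros of $dt$, of $U$ and of $\Om$ coincide. As $\Om$ is holomorphic, they
are nowhere dense in $N$ unless $t$ is constant.

\section{A change of coordinate}

Fix a point $p\in\mathcal V$ at which $dt\ne0$. We shrink neighborhoods of $p$
and of its image in $N$ as necessary.

The vector field $Z=\frac12(U-iJU)$ satisfies $\imath_Z\Psi=\Om$. In a
holomorphic chart its components are thus, up to sign, the coefficients of $\Om$
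divided by that of $\Psi$, so $Z$ is holomorphic. As it does not vanish, we can
choose holomorphic coordinates $z_1,z_2,w=x+is$ with $Z=\pd/\pd w$, that is,
$U=\pd/\pd x$ and $JU=\pd/\pd s$. Then
\[ \Om=f\,dz_1\we dz_2,\qquad \Psi=\Om\we dw \]
for a nowhere zero function $f$, which depends only on $z=(z_1,z_2)$ because
$\Om$ is closed. Hence $\Om$ is a holomorphic symplectic form on a ball $M$ in
the $z$ variables. Let $J_1$ be the complex structure of $M$, and write
$d_M=\pd_M+\ol\pd_M$ and $d_M^c=J_1d_M=i(\ol\pd_M-\pd_M)$.

The definition of $U$ gives
\[ dt(U)=0,\qquad dt(JU)=-\|U\|_h^2\ne0. \]
We may therefore use $(t,x,z)$ as coordinates on $N$, ranging over a product of
two intervals and $M$. In these coordinates we still have $U=\pd/\pd x$, so $s$
becomes a function of $(t,z)$. From here on $d_M$ is taken with $t$ and $x$
fixed, and a prime denotes $\pd/\pd t$. Define
\begin{equation}\label{data}
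u=-s',\qquad \xi=dx+d_M^cs,\qquad \tw=\sigma-dt\we\xi.
\end{equation}
Evaluating $ds=-u\,dt+d_Ms$ on $JU$ shows that $u=\|U\|_h^{-2}>0$. The same
formula for $ds$ gives
\[ \theta:=\xi-iu\,dt=dw-2i\,\pd_Ms. \]
So $\theta$ has type $(1,0)$, and since $\Om\we\pd_Ms=0$ we get
\begin{equation}\label{Psi}
\Psi=\Om\we\theta=(\om_2\we\xi+u\,\om_3\we dt)+i(\om_3\we\xi-u\,\om_2\we dt).
\end{equation}

Because $dt\we\xi=\frac{i}{2u}\,\theta\we\ol\theta$, the real form $\tw$ has
type $(1,1)$. It is annihilated by $U$, as $\xi(U)=1$, and therefore also by
$JU$. Hence it is a combination of the forms $dz_j\we d\bar z_l$. It agrees with
$\sigma$ on the complex subspace $\ker\theta$, which projects isomorphically to
$TM$, so it is positive on $M$. The equation $d\sigma=0$ reads
$d\tw=dt\we d\xi$, or
\[ dx\we\frac{\pd\tw}{\pd x}+dt\we\tw'+d_M\tw=dt\we d_Md_M^cs. \]
Comparing terms, we see that $\tw$ is independent of $x$, that it is a K\"ahler
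form on $M$ for each $t$, and that
\begin{equation}\label{first}
\tw'=d_Md_M^cs.
\end{equation}
Since $s'=-u$, it follows that
\[ \tw''=-d_Md_M^cu,\qquad d(d_M^cs)=d_M^cu\we dt+\tw'. \]

By (\ref{Psi}) and (\ref{data}),
\[ \Psi^+\we\Psi^-=u\,\Om\we\ol\Om\we dt\we\xi,\qquad
\sigma^3=3\,\tw^2\we dt\we\xi, \]
so (\ref{volume}) is equivalent to $t\,\tw^2=\frac12u\,\Om\we\ol\Om$.

Finally, choose a 1-form $\eta_N$ on the ball $M$ with $d\eta_N=-\om_2$. By
Proposition~\ref{hol}, $\eta-\eta_N$ is closed, and so equals $dy$ near $p$ for
some function $y$. As $dy(V)=1$, the functions $(t,x,y,z)$ are coordinates on
$Y$ in which $V=\pd/\pd y$. Put $\xi_P=d_M^cs$, and substitute
$\sigma=\tw+dt\we\xi$ and (\ref{Psi}) into $\varphi=\sigma\we\eta+t\Psi^+$. This
completes the proof of the following result.

\begin{thm}[Apostolov--Salamon]\label{main}
Let $V$ be an infinitesimal isometry of a torsion-free $G_2$ structure
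$(Y,\varphi)$, without zeros on an open set $\mathcal V$ whose orbit space is a
connected manifold $N$. Assume that $N$ is K\"ahler for the induced structure
and that $t=\|V\|^{-1}$ is not constant on $\mathcal V$. Then $dt\ne0$ on a
dense open subset of $\mathcal V$.

For each point $p$ of this subset there are a complex surface $(M,J_1)$ with a
holomorphic symplectic form $\Om=\om_2+i\om_3$, an interval $I\subset\R^+$, and
families of K\"ahler forms $\tw(t)$ and positive functions $u(t)$ on $M$,
$t\in I$, such that
\begin{equation}\label{system}
\tw''=-d_Md_M^cu,\qquad t\,\tw\we\tw=\tfrac12u\,\Om\we\ol\Om.
\end{equation}
There are also 1-forms $\xi_P$ on $P=I\times M$ and $\eta_N$ on $M$ with
\begin{equation}\label{curv}
d\xi_P=d_M^cu\we dt+\tw',\qquad d\eta_N=-\om_2,
\end{equation}
and a diffeomorphism from a neighborhood of $p$ to an open subset of
$I\times\R^2_{x,y}\times M$ that carries $V$ to $\pd/\pd y$ and $\varphi$ to
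\begin{equation}\label{normal}
\begin{split}
&\tw\we(dy+\eta_N)+dt\we(dx+\xi_P)\we(dy+\eta_N)\\
&\qquad\qquad+t\bigl(\om_2\we(dx+\xi_P)+u\,\om_3\we dt\bigr).
\end{split}
\end{equation}
\end{thm}

\begin{rem}
No term of (\ref{normal}) depends on $x$, and $\eta(\pd/\pd x)=0$. So the
horizontal lift of $U$ preserves $\varphi$ and commutes with $V$ on a dense
subset of $\mathcal V$, and everywhere on $\mathcal V$ by continuity. The second
isometry \cite[Corollary~3]{AS} is thus a consequence of the normal form.
\end{rem}

\begin{rem}
If $Y$ is connected, it is enough to assume that $\|V\|$ is not constant on $Y$.
Indeed $k$ is Ricci-flat, and an Einstein metric is real-analytic in harmonic
coordinates \cite{DK}. The Killing field $V$ solves the elliptic equation
$\nabla^*\nabla V=0$, so it too is analytic. If $\|V\|^2$ were constant on an
open set, it would therefore be constant on $Y$.
\end{rem}

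\section{The converse and critical points}

To see that the condition $dt\ne0$ is needed, we reverse the construction. The
six-dimensional step is a version of the converse in \cite[Proposition~1]{AS},
and is valid whether or not $dt$ vanishes.

\begin{prop}\label{converse}
Let $(N,J,\sigma)$ be a K\"ahler threefold with a holomorphic 3-form $\Psi$ and
a positive function $t$ satisfying \textup{(\ref{volume})}. Define $U$ and
$\Om=\om_2+i\om_3$ as in \S1, and let $\eta=dy+\eta_N$, where $\eta_N$ is a
1-form on $N$ with $d\eta_N=-\om_2$. Then $\varphi=\sigma\we\eta+t\Psi^+$ is a
torsion-free $G_2$ structure on $\R_y\times N$, for which $\|\pd/\pd y\|=t^{-1}$
and the quotient by $\pd/\pd y$ is the given K\"ahler manifold.
\end{prop}

\begin{proof}
By (\ref{volume}), at each point there is a coframe with $t\sigma=\om_0$ and
$t\Psi=\Theta$. Adding $e^7=t^{-1}\eta$ puts $\varphi$ in the form
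(\ref{standard}). This identifies the norm and the quotient, and shows that
$*\varphi$ is given by (\ref{split}). We have $d\varphi=0$ by (\ref{dphi}), and
\[ d{*\varphi}=\om_2\we\Psi^-+t\,dt\we\sigma^2. \]
The $(5,0)$-form $\Om\we\Psi$ vanishes, so $\om_3\we\Psi^+=-\om_2\we\Psi^-$.
Contracting (\ref{volume}) with $U$ now gives
$2\,\om_2\we\Psi^-=-2t\,dt\we\sigma^2$, whence $d{*\varphi}=0$.
\end{proof}

\begin{cor}\label{model}
For any data on a holomorphic symplectic surface satisfying
\textup{(\ref{system})} and \textup{(\ref{curv})}, the form
\textup{(\ref{normal})} is a torsion-free $G_2$ structure with K\"ahler
quotient, and $\|\pd/\pd y\|=t^{-1}$. In particular, $(\varphi,V)$ cannot have
this form near a critical point of $\|V\|$.
\end{cor}

\begin{proof}
On $I\times\R_x\times M$ set $\xi=dx+\xi_P$, $\theta=\xi-iu\,dt$,
$\Psi=\Om\we\theta$ and $\sigma=\tw+dt\we\xi$. Define $J$ by declaring
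$dz_1,dz_2,\theta$ to have type $(1,0)$, where $z_1,z_2$ are holomorphic
coordinates on $M$. By (\ref{curv}), $d\theta=\tw'-2i\,\pd_Mu\we dt$ lies in the
ideal generated by $dz_1,dz_2$. Hence $J$ is integrable and $d\Psi=0$. The form
$\sigma=\tw+\frac i{2u}\theta\we\ol\theta$ is positive of type $(1,1)$, and it
is closed because $d\tw=dt\we\tw'=dt\we d\xi$. Moreover $U=\pd/\pd x$ and
$\imath_U\Psi=\Om$. As in \S2, the second equation of (\ref{system}) is
(\ref{volume}), so Proposition~\ref{converse} applies.
\end{proof}

\begin{ex}
On $\C^3$ take $\Psi=d\zeta_1\we d\zeta_2\we d\zeta_3$, and let $U$ generate the
circle action $(e^{i\lambda}\zeta_1,e^{-i\lambda}\zeta_2,\zeta_3)$. Write
$r_j=|\zeta_j|$ and $a=\Re\zeta_3$. For a real function $F(\zeta_1,\zeta_2,a)$
put
\[ \sigma=\tfrac14dd^cF=\tfrac i2\sum F_{j\bar l}\,d\zeta_j\we d\bar\zeta_l,
\qquad t=1+\tfrac14d^cF(U)
=1+\tfrac14\Bigl(r_1\frac{\pd F}{\pd r_1}-r_2\frac{\pd F}{\pd r_2}\Bigr). \]
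If $F$ is invariant, Cartan's formula gives $\imath_U\sigma=-dt$. Equation
(\ref{volume}) becomes
\[ t\,\det(F_{j\bar l})=1. \]
We impose the initial conditions $F=r_1^2+r_2^2$ and $F_a=0$ on $a=0$. The
equation is analytic, and is affine in $F_{3\bar3}=\frac14F_{aa}$ with
coefficient $t\,(F_{1\bar1}F_{2\bar2}-|F_{1\bar2}|^2)$, which equals 1 at the
origin. The Cauchy--Kowalewski theorem therefore provides a unique analytic
solution near the origin. The circle preserves the equation and the data, so $F$
is invariant by uniqueness.

At the origin $t=1$ and $(F_{j\bar l})$ is the identity matrix. On a small ball,
then, $t$ is positive and $\sigma$ is K\"ahler. Since $U$ preserves the closed
form $\Psi$, the form $\imath_U\Psi^+$ is closed and $\eta_N$ exists on this
ball. Proposition~\ref{converse} yields a torsion-free $G_2$ structure with
K\"ahler quotient, in which $V$ has no zeros and $\|V\|=t^{-1}$. This norm is
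not constant, as $t=1+\frac12(r_1^2-r_2^2)$ on $a=0$. However,
$dt=-\imath_U\sigma$ vanishes along the $\zeta_3$-axis, and by
Corollary~\ref{model} the normal form fails there. So Theorem~\ref{main} covers
exactly the points at which its conclusion can hold.
\end{ex}

\begin{thebibliography}{10}

\bibitem{ACG} V.~Apostolov, D.~M.~J. Calderbank and P.~Gauduchon,
\emph{Hamiltonian 2-forms in K\"ahler geometry, I: general theory},
J. Differential Geom. \textbf{73} (2006), 359--412; arXiv:math/0202280.

\bibitem{AS} V.~Apostolov and S.~Salamon, \emph{K\"ahler reduction of metrics
with holonomy $G_2$}, Comm. Math. Phys. \textbf{246} (2004), 43--61;
arXiv:math/0303197.

\bibitem{Br} R.~L. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of
Math. \textbf{126} (1987), 525--576.

\bibitem{BG} D.~Burns and V.~Guillemin, \emph{Potential functions and actions of
tori on K\"ahler manifolds}, arXiv:math/0302350.

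\bibitem{DK} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in
Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 249--260.

\bibitem{FHN} L.~Foscolo, M.~Haskins and J.~Nordstr\"om, \emph{Complete
non-compact $G_2$-manifolds from asymptotically conical Calabi--Yau 3-folds},
arXiv:1709.04904.

\bibitem{Fow} U.~Fowdar, \emph{$Spin(7)$ metrics from K\"ahler geometry},
arXiv:2002.03449.

\bibitem{Hit} N.~Hitchin, \emph{The geometry of three-forms in six dimensions},
J. Differential Geom. \textbf{55} (2000), 547--576.

\bibitem{Li} Y.~Li, \emph{Iterated collapsing phenomenon on $G_2$-manifolds},
arXiv:2011.11168.

\bibitem{PP} H.~Pedersen and Y.~S. Poon, \emph{Hamiltonian constructions of
K\"ahler--Einstein metrics and K\"ahler metrics of constant scalar curvature},
Comm. Math. Phys. \textbf{136} (1991), 309--326.

\end{thebibliography}

\end{document}
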